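# Existence and non-uniqueness of affine equivariant Huber means and medians

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article answers two long-standing questions about the joint robust estimation of location and scatter. The first, going back to Maronna (1976) and Huber (1977), is whether monotone $M$-estimating equations have a unique solution. We show that they need not, for any bounded monotone weights and in any dimension $d\ge2$. Contaminating a Gaussian distribution by a fraction smaller than $1/d$ can produce arbitrarily many solutions, and these persist under perturbation and sampling. The second question concerns the affine equivariant median of Hettmansperger and Randles (2002). We prove that it exists, in a subgradient sense, for every sample of more than $2d$ points in general position. It can also have arbitrarily many values, but it is unique with probability tending to one under symmetric sampling. An exact example with six points in the plane illustrates the non-uniqueness.

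## 1 Introduction

A robust estimator of multivariate location downweights observations that are far from the center. For the estimator to be affine equivariant, distance has to be measured by a scatter matrix estimated from the same data. The classical approach therefore solves a location equation and a scatter equation together. Each equation is well understood when the other parameter is held fixed, but the two are not in general the gradient of one loss function.

This has left two basic problems open. For the monotone $M$-estimators of Maronna (1976) and Huber (1977), uniqueness of the joint solution in dimension $d\ge2$ is known only under symmetry assumptions that a sample does not satisfy (Huber and Ronchetti, 2009, Section 8.6). For the Hettmansperger–Randles (HR) median, neither existence nor uniqueness has been established (Oja, 2010, Chapter 6; Taskinen et al., 2023). We are not aware of a later resolution of either problem.

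We approach the existence problem through the Huber means of Lee and Jung (2024). Those authors place the mean and the geometric median at the two ends of a family indexed by a cutoff $c$, and study the family along geodesics. We couple their family with a shape matrix and use it as a homotopy. This carries the solution given by the sample mean and covariance down to an HR solution (Theorem 1).

For non-uniqueness, we find a limiting distribution for which the joint equations are constant along a geodesic of scatter matrices, much as a Huber mean can lose uniqueness when the clipped loss is flat along a geodesic (Lee and Jung, 2024). A suitable perturbation breaks this curve of solutions into any prescribed number of stable ones (Theorem 2). The construction covers all bounded monotone weights and the HR median at once. It requires asymmetry, and we show that the HR median is unique with high probability under symmetric sampling (Theorem 3).

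### 1.1 Related work

Maronna (1976) proved existence of joint $M$-estimates under a condition on the mass of hyperplanes, and uniqueness at symmetric unimodal distributions. On the real line, Proposal 2 of Huber (1964) has a unique solution apart from degenerate samples. Kent and Tyler (1991) obtained finite-sample uniqueness for a class of redescending estimators that includes the multivariate $t$ likelihood.

The HR equations combine the spatial median with the shape matrix of Tyler (1987), who had already considered solving them jointly. They are discontinuous at the data points, so Maronna's existence theorem does not apply.

Geodesic convexity of the scatter problem with known location is due to Auderset, Mazza and Ruh (2005) and Wiesel (2012), and underlies part of Lemma 3. A distribution concentrated near a hyperplane, with distant outliers off it, is the classical breakdown configuration of Maronna and Huber. Our perturbation of it is a Lyapunov–Schmidt reduction. Lee and Jung (2024) work with a fixed metric and do not consider joint estimation of scatter.

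## 2 Location and scatter estimation under Huber-type weights

### 2.1 Setup and notations

Throughout, $d\ge2$. We write $\mathrm{Sym}(d)$, $\mathrm{Sym}_0(d)$ and $\mathrm{Sym}^+(d)$ for the symmetric, traceless symmetric and positive-definite matrices. A sample $x_1,\dots,x_n\in\mathbb R^d$ is identified with its empirical distribution. For $n>d$, it is in *general position* if no hyperplane contains more than $d$ of its points.

Given $(t,V)\in\mathbb R^d\times\mathrm{Sym}^+(d)$, choose $A$ with $A^TA=V^{-1}$ and put
$$y=A(x-t).$$
Whether $(t,V)$ solves the equations below does not depend on the choice of $A$.

We use two topological facts.

- The Brouwer degree of a continuous map on a closed ball is unchanged by a homotopy without zeros on the boundary. It is $\pm1$ if the map has a single zero, which is interior and has a nonsingular derivative. A nonzero degree forces a zero (Deimling, 1985, Chapter 1).
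- The Poincaré–Miranda theorem states that a continuous map from a box in $\mathbb R^m$ to $\mathbb R^m$ has a zero if, for each $i$, its $i$th component has opposite signs on the two faces perpendicular to the $i$th axis (Kulpa, 1997).

### 2.2 Monotone $M$-estimators and the HR median

**Definition 1.** Given weight functions $v$ and $w$, an *$M$-solution* at a distribution $P$ is a pair $(t,V)$ satisfying
$$\int v(|y|)\,y\,dP=0,\qquad \int w(|y|)\,yy^T\,dP=I. \tag{1}$$

The bounded monotone class is described by the following assumption.

**(A1)** The functions $v,w:[0,\infty)\to(0,\infty)$ are continuous and nonincreasing. The functions $\psi(r)=rv(r)$ and $\chi(r)=r^2w(r)$ are nondecreasing, with finite limits $a=\psi(\infty)$ and $K=\chi(\infty)>d$.

The main example is the multivariate Proposal 2, with $v(r)=\min(1,c/r)$ and $w=v^2/\beta$ for $0<\beta<c^2/d$. Then $t$ is the Huber mean in the metric given by $V$. The pseudo-Huber choice $v(r)=(1+r^2/c^2)^{-1/2}$ is also covered.

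To reach the median, put
$$u_c(y)=\frac{y}{\max(c,|y|)},\qquad \Gamma(u)=d\,uu^T-|u|^2I .$$

**Definition 2.** For $c\ge0$, a *Huber location–shape solution* at $P$ is a pair $(t,V)$ with $\det V=1$ and
$$\int u_c(y)\,dP=0,\qquad \int\Gamma\{u_c(y)\}\,dP=0. \tag{2}$$
When $c=0$, the value $u_0(0)$ may be any vector of norm at most one, the same in both equations, and the pair is called an *HR solution*. It is *proper* if $P(\{t\})=0$.

The first equation in (2) says that $t$ is a Huber mean, or for $c=0$ a spatial median, in the metric given by $V$. Proper HR solutions are exactly the solutions of the equations of Hettmansperger and Randles (2002) that avoid the data points. These equations are (1) with $v(r)=1/r$ and $w(r)=d/r^2$, for which $a=1$ and $K=d$.

The set of $M$-solutions is affine equivariant. So is the set of HR solutions, up to the normalization of $V$.

## 3 Theoretical properties of the solutions

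This section states the results. All proofs are in the Appendix.

### 3.1 Existence

We impose the affine version of the usual condition for Tyler's shape matrix.

**(A2)** For $1\le j\le d-1$, every affine subspace of dimension $j$ contains fewer than $jn/d$ sample points.

A sample in general position has at most $j+1$ points in such a subspace. It therefore satisfies (A2) whenever $n>2d$.

**Theorem 1 (Existence).** *If a sample satisfies (A2), then (2) has a solution for every $c\ge0$. In particular, an HR solution exists.*

One has to allow $t$ to be a data point, even for continuously distributed data.

**Proposition 1.** *For every odd $n>3d$, there is a nonempty open set of samples in general position that have no proper HR solution.*

### 3.2 Non-uniqueness

In this subsection, "solution" means either an $M$-solution for fixed weights satisfying (A1), or an HR solution.

**Theorem 2 (Arbitrarily many solutions).** *For every integer $N\ge1$, there are $\alpha\in(0,1/K)$ and a finitely supported distribution $G$ on $\mathbb R^d$ with the following property. Every distribution in some weak neighborhood of*
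$$P^*=(1-\alpha)\,\mathcal N(0,I)+\alpha G$$
*has at least $N$ solutions with pairwise distinct locations $t$.*

Because the conclusion holds on a neighborhood, it also holds for some smooth positive densities, and it passes to samples.

**Corollary 1.** *Fix $N$.*

*(a) Almost surely, an i.i.d. sample from $P^\ast$ has at least $N$ solutions with distinct locations for all large $n$.*

*(b) For every sufficiently large $n$, a nonempty open set of samples in $(\mathbb R^d)^n$ has at least $N$ solutions with distinct locations. In the HR case these solutions can be taken to be proper.*

By (b), general position does not ensure uniqueness. Multiple solutions occur with positive probability even for Gaussian data.

Uniqueness is known to hold just outside the scope of Theorem 2. It holds for Proposal 2 when $d=1$, and for the $t$ likelihood, where $\psi(r)\to0$. If $v\equiv1$, so that $\psi$ is unbounded, the location is simply the mean.

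### 3.3 Uniqueness under symmetric sampling

**(A3)** The distribution $P$ has a bounded density and is centrally symmetric about some point.

No moment condition is required.

**Theorem 3 (Asymptotic uniqueness).** *Under (A3), an i.i.d. sample of size $n$ from $P$ has exactly one HR solution with probability tending to one as $n\to\infty$.*

## 4 Numerical example

Consider the six points
$$(16,\pm40),\qquad(5,\pm5),\qquad(-12,\pm2),$$
no three of which are collinear. The table gives the unit vectors $u_i=y_i/|y_i|$ for two choices of $(t,A)$, with $A$ specified up to a scalar.

| $t$ | $A$ | $(16,\pm40)$ | $(5,\pm5)$ | $(-12,\pm2)$ |
|---|---|---|---|---|
| $(0,0)$ | $\mathrm{diag}(\sqrt3,2)$ | $(\sqrt3,\pm5)/\sqrt{28}$ | $(2\sqrt3,\pm4)/\sqrt{28}$ | $(-3\sqrt3,\pm1)/\sqrt{28}$ |
| $(2,0)$ | $\mathrm{diag}(5\sqrt3,7)$ | $(2\sqrt3,\pm8)/\sqrt{76}$ | $(3\sqrt3,\pm7)/\sqrt{76}$ | $(-5\sqrt3,\pm1)/\sqrt{76}$ |

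In each row the six vectors sum to zero. Moreover,
$$3+12+27=25+16+1=42,\qquad 12+27+75=64+49+1=114,$$
so $\sum_i u_iu_i^T=3I$ in both rows. Hence $(0,0)$ and $(2,0)$ are both proper HR medians of this sample. Their shape matrices are proportional to $\mathrm{diag}(4,3)$ and $\mathrm{diag}(49,75)$, so they also disagree about which axis is the longer one.

## 5 Discussion

Monotone scores are often preferred to redescending ones because they are expected to give a unique solution. For joint estimation of multivariate location and scatter, Theorem 2 shows that no bounded monotone choice does so. A complete definition of these estimators must specify a root.

Some questions remain. The contamination in our construction is close to the classical breakdown bound $1/K$, and we have not determined the smallest contamination that destroys uniqueness. Theorem 1 uses the same subgradient in both equations, and does not cover the variant that deletes an observation at $t$ from the shape equation only. Finally, we do not address convergence of the usual iterative algorithms.

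## Appendix: Technical details and proofs

### A.1 Proofs for Section 3.1

Here we take $A=V^{-1/2}$, so that $A\in\mathrm{Sym}^+(d)$ and $\det A=1$.

**Lemma 1.** *Let samples of size $n$ converge to a sample satisfying (A2). Let $(t_k,A_k)$ solve (2) for the $k$th sample, with an arbitrary cutoff $c_k\ge0$. Then the pairs $(t_k,A_k)$ lie in a compact subset of $\mathbb R^d\times\mathrm{Sym}^+(d)$.*

*Proof.* By the first equation, $t_k$ is a data point or a weighted average of the data, so it is bounded. Since $\det A_k=1$, it suffices to exclude $\|A_k\|\to\infty$ along a subsequence.

In that case we may assume $t_k\to t$ and $A_k/\|A_k\|\to B$, where $B$ is symmetric, nonzero and singular. Let $j=\dim\ker B$. Let $S$ index the points of the limiting sample that lie in $t+\ker B$, and put $m=|S|$. By (A2), $m<jn/d$.

For $i\in S$, we have $y_i/\|A_k\|\to0$. For $i\notin S$, this ratio tends to a nonzero vector in the range of $B$. Writing $u_i=u_{c_k}(y_i)$, we therefore have, for large $k$,
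$$u_i\ne0\quad\text{and}\quad |u_i|\ge|u_l|\qquad(i\notin S,\ l\in S).$$

Pass to limits $z_i$ of the vectors $u_i/\max_l|u_l|$. The second equation gives $\sum_i z_iz_i^T=\lambda I$ with $\lambda>0$. For $i\notin S$, the vector $z_i$ lies in the range of $B$, and $|z_i|\ge\rho:=\max_{l\in S}|z_l|$, with $\rho=0$ if $S$ is empty. Taking traces on the kernel and on the range of $B$ yields
$$j\lambda\le m\rho^2,\qquad (d-j)\lambda\ge(n-m)\rho^2.$$
Thus $\rho>0$ and $j(n-m)\le(d-j)m$. This says $m\ge jn/d$, a contradiction. ∎

**Proof of Theorem 1.** Use the coordinates $(t,\log A)\in\mathbb R^d\times\mathrm{Sym}_0(d)$. For $c>0$, the left sides of (2) define a map $F_c$ from this vector space to itself, jointly continuous in $c$ and its argument. By Lemma 1, one closed ball $\Omega$ contains the zeros of all the $F_c$ in its interior.

Let $\bar x$ and $\Sigma$ be the sample mean and covariance. By (A2), $\Sigma$ is nonsingular. For large $c$, no observation is clipped anywhere on $\Omega$, and there
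$$F_c=\Big(c^{-1}A(\bar x-t),\ d\,c^{-2}\big[A\{\Sigma+(\bar x-t)(\bar x-t)^T\}A\big]_0\Big),$$
where $[\cdot]_0$ denotes the traceless part. The only zero of this expression is $t=\bar x$, $A\propto\Sigma^{-1/2}$. This pair solves (2) for large $c$, so it is interior to $\Omega$.

The derivative at this zero is block diagonal, with location block $-A/c$. A tangent vector $H$ at $A$ satisfies $\mathrm{tr}(A^{-1}H)=0$, and is sent to a positive multiple of $HA^{-1}+A^{-1}H$. Diagonalizing $A$ shows that this vanishes only if $H=0$.

The degree of $F_c$ on $\Omega$ is therefore $\pm1$ for large $c$, and by homotopy for all $c>0$. So (2) has a solution for every $c>0$.

Finally, take solutions with $c_k\downarrow0$. Along a subsequence, $(t_k,A_k)\to(t,A)$ and each $u_{c_k}\{A_k(x_i-t_k)\}$ converges. The limit is $y_i/|y_i|$ if $x_i\ne t$. For all $i$ with $x_i=t$, it is one common vector of norm at most one. Hence $(t,A)$ gives an HR solution. ∎

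**Proof of Proposition 1.** Write $n=2m+1$, and consider the sample $0,\pm z_1,\dots,\pm z_m$ with generic $z_i$. For $1\le j\le d-1$, an affine subspace of dimension $j$ contains at most $2j+1\le3j<jn/d$ of these points. Thus (A2) holds.

Suppose that samples with proper HR solutions converge to this one. By Lemma 1, we may assume that the solutions converge to some $(t,A)$, and that their unit vectors converge to unit vectors $u_i$ with $\sum_i u_i=0$.

Each $u_i$ is a subgradient of the norm at $A(x_i-t)$. Therefore $t$ minimizes $t'\mapsto\sum_i|A(x_i-t')|$. This function is even, and it is strictly convex because the sample is not collinear. So $t=0$.

The vectors belonging to $\pm z_i$ now cancel, which forces the remaining unit vector to vanish. This contradiction shows that a whole neighborhood of the sample has no proper solution. Intersect it with the open dense set of samples in general position. ∎

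### A.2 Proofs for Section 3.2

We treat weights satisfying (A1) and the HR weights together. In both cases, monotonicity of $v,w,\psi,\chi$ implies that these functions are locally Lipschitz on $(0,\infty)$, with
$$-v\le rv'\le0,\qquad -2w\le rw'\le0\qquad\text{a.e.} \tag{3}$$

Define the bounded score
$$\Psi(y)=\big(v(|y|)y,\ w(|y|)yy^T-I\big).$$
It takes values in $\mathcal E=\mathbb R^d\times\mathrm{Sym}(d)$ under (A1), and in $\mathcal E=\mathbb R^d\times\mathrm{Sym}_0(d)$ in the HR case. By (3), it has Lipschitz constant $O(1/|y|)$ on the ball of radius $|y|/2$ about $y\ne0$.

Compactify $\mathbb R^d$ to a closed ball $\overline{\mathbb R}{}^d$ by adding a point $\infty e$ for each unit vector $e$, and set
$$\Psi(\infty e)=(ae,\ Kee^T-I).$$
Then $\Psi$ is continuous, except at $0$ in the HR case. Invertible affine maps act jointly continuously on $\overline{\mathbb R}{}^d$, with linear part $A$ sending $\infty e$ to $\infty(Ae/|Ae|)$.

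Write $x=(x_1,x')\in\mathbb R\times\mathbb R^{d-1}$. By the block Cholesky factorization of $V^{-1}$, the pairs $(t,V)$ correspond bijectively to the maps
$$y=g_{s,\xi}(x)=\big(sx_1+\gamma^Tx'+b_1,\ Rx'+b'\big),$$
where $s>0$, $\xi=(b_1,b',\gamma,R)$ and $R\in\mathrm{Sym}^+(d-1)$. In the HR case, we fix the irrelevant scale by $\det R=1$. In both cases, $\xi$ ranges over a manifold of dimension $\dim\mathcal E-1$.

For a finite signed measure $\mu$ on $\overline{\mathbb R}{}^d$, let
$$\Lambda_\mu(s,\xi)=\int\Psi\{g_{s,\xi}(x)\}\,d\mu(x).$$
Equations (1) become $\Lambda_P=0$.

Let $\mathcal N_0$ be the law of $(0,Z)$ with $Z\sim\mathcal N(0,I_{d-1})$, and let $\delta_\pm$ be the point masses at $\infty(\pm e_1)$. Consider
$$P_0=q\,\mathcal N_0+p_+\delta_++p_-\delta_- .$$
The function $\Lambda_{P_0}(s,\xi)$ does not depend on $s$, and we denote it by $\Lambda_0(\xi)$.

For $\tau,\sigma>0$, put
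$$\xi_0=(\tau,0,0,\sigma I),\qquad Y=\sigma Z,\qquad r=(\tau^2+|Y|^2)^{1/2},\qquad \omega=\tau^2Ew(r).$$
As $\log s$ varies with $\xi=\xi_0$, the scatter matrix moves along a geodesic of $\mathrm{Sym}^+(d)$. The next lemma makes this whole curve consist of solutions.

**Lemma 2.** *There are $\tau,\sigma,p_\pm>0$ and $q>1-1/K$, with $q+p_++p_-=1$, such that $\Lambda_0(\xi_0)=0$ and $\omega<1/2$. Moreover, $\chi(\tau)<K$ under (A1), and $\sigma=1$ in the HR case.*

*Proof.* By rotational symmetry of $Y$, the equation $\Lambda_0(\xi_0)=0$ reduces to
$$q\tau Ev(r)+a(p_+-p_-)=0,\qquad q\omega+K(1-q)=1,\qquad qE\{w(r)|Y|^2\}=d-1. \tag{4}$$
Set $q=(K-1)/(K-\omega)$, which solves the second equation. The third becomes
$$(K-1)E\{w(r)|Y|^2\}=(d-1)(K-\omega). \tag{5}$$

In the HR case, (5) is an identity. With $\sigma=1$, dominated convergence gives $\omega\to0$ and $\tau Ev(r)\to0$ as $\tau\downarrow0$.

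Under (A1), the same limits hold uniformly in $\sigma$, because $\omega\le\chi(\tau)$ and $\tau Ev(r)\le\psi(\tau)$. Fix a small $\tau$. As $\sigma\downarrow0$, the left side of (5) tends to zero and the right side has a positive limit. As $\sigma\to\infty$, the two sides tend to $(K-1)K$ and $(d-1)K$. Since $K>d$, some $\sigma>0$ solves (5).

In both cases, $1-q=(1-\omega)/(K-\omega)$ is smaller than $1/K$ and tends to $1/K$ as $\tau\downarrow0$. Hence
$$p_\pm=\tfrac12\{1-q\mp q\tau Ev(r)/a\}$$
are positive for small $\tau$, and they solve the first equation of (4). ∎

Fix these values. Split $\mathcal E=\mathbb R\oplus\widehat{\mathcal E}$, where the first summand is the first coordinate of the location score. Let $\widehat\Lambda$ denote the component of $\Lambda$ in $\widehat{\mathcal E}$.

**Lemma 3.** *The map $\Lambda_0$ is differentiable at $\xi_0$, and the derivative $J$ of $\widehat\Lambda_0$ at $\xi_0$ is invertible.*

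*Proof.* Let $y=(\tau,Y)$. For a constant $C$,
$$|g_{s,\xi}(0,Z)-y|\le C|\xi-\xi_0|\,|y|. \tag{6}$$
The difference quotients of the integrand are therefore bounded. Since $r$ has a density, $\Psi$ is almost surely differentiable at $y$. Dominated convergence gives differentiability and allows differentiation under the expectation.

A tangent vector at $\xi_0$ changes $y$ by
$$\dot y=Dy+(\zeta^TY,\ h),\qquad D=\mathrm{diag}(\kappa,S),$$
where $\kappa\in\mathbb R$, $S\in\mathrm{Sym}(d-1)$ and $\zeta,h\in\mathbb R^{d-1}$. In the HR case, $\mathrm{tr}\,S=0$. The domain and target of $J$ have equal dimension, so it suffices to prove injectivity.

The symmetry $Y\mapsto-Y$ splits $J$ into two blocks. The diagonal blocks of $E(wyy^T)$ respond only to $D$. The vectors $E(vy')$ and $E(wy_1y')$ respond only to $(h,\zeta)$.

*First block.* The trace inner product of $D$ with the variation of $E(wyy^T)$ is
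$$E\Big[2w|Dy|^2+\frac{w'}{r}(y^TDy)^2\Big]
=E\Big[2w\Big\{|Dy|^2-\frac{(y^TDy)^2}{r^2}\Big\}+\frac{\chi'}{r^3}(y^TDy)^2\Big].$$
Both terms on the right are nonnegative. If the variation vanishes, then $Dy$ is almost surely parallel to $y$. As $\tau\ne0$, this gives $S=\kappa I$.

In the HR case, $\mathrm{tr}\,S=0$ now forces $\kappa=0$. Under (A1), we obtain $\kappa^2E\{r\chi'(r)\}=0$. The density of $r$ is positive on $(\tau,\infty)$ and $\chi(\tau)<K$, so again $\kappa=0$. Thus $D=0$.

*Second block.* By rotational symmetry, the variations of $E(vy')$ and $E(wy_1y')$ are $k_{11}h+k_{12}\zeta$ and $k_{21}h+k_{22}\zeta$, where
$$k_{11}=E\Big(v+\frac{v'Y_1^2}{r}\Big),\qquad k_{12}=\tau E\Big(\frac{v'Y_1^2}{r}\Big),$$
$$k_{21}=\tau E\Big(w+\frac{w'Y_1^2}{r}\Big),\qquad k_{22}=E\Big\{\Big(w+\frac{\tau^2w'}{r}\Big)Y_1^2\Big\}.$$
Gaussian integration by parts gives
$$k_{11}=\sigma^{-2}E(vY_1^2)>0,\qquad k_{21}=\tau\sigma^{-2}E(wY_1^2)>0.$$
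By (3), $k_{12}\le0$. By (3) and (4),
$$k_{22}\ge E(wY_1^2)-2\omega=q^{-1}-2\omega>0.$$
Hence $k_{11}k_{22}-k_{12}k_{21}>0$, and this block is also injective. ∎

By Lemma 3, there is a linear functional $\ell$ on $\mathcal E$ that annihilates the range of the derivative of $\Lambda_0$ at $\xi_0$ and satisfies $\ell(e_1,0)=1$. The map $\Lambda\mapsto(\ell\Lambda,\widehat\Lambda)$ is a linear isomorphism.

For $\eta\in\mathbb R$, let $\nu_\eta$ give mass $1/2$ to each of the two points at infinity in the directions $(\sigma\eta,\pm1,0,\dots,0)$. Put $f(z)=z/\sqrt{1+z^2}$. Then
$$\Lambda_{\nu_\eta}(s,\xi_0)=\Big(af(\eta s)e_1,\ K\big[f(\eta s)^2e_1e_1^T+\{1-f(\eta s)^2\}e_2e_2^T\big]-I\Big).$$
Consequently, there are constants $a_1,a_2$ such that
$$\ell\Lambda_{\nu_\eta}(s,\xi_0)=\varphi(\eta s)+a_2,\qquad \varphi=af+a_1f^2,\qquad \ell\Lambda_{\delta_+-\delta_-}(s,\xi_0)=2a. \tag{7}$$
The coefficient $a>0$ of the odd term $f$ makes the following oscillation possible.

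**Lemma 4.** *For every $N$, there are $L\ge2$ and finitely many $\lambda_i>0$ and $\eta_i\in\mathbb R$ such that $m(s)=\sum_i\lambda_i\varphi(\eta_is)$ takes nonzero values of alternating sign at $s=1,L,\dots,L^{2N}$.*

*Proof.* For $p\in\{1,2\}$, the function $\varphi(s)+p\varphi(-s/p)$ is bounded and is $O(s^2)$ at zero. Its limit at $+\infty$ is $(a+a_1)+p(a_1-a)$. Since $a\ne0$, this limit is nonzero for at least one $p$.

Rescaling the argument, we obtain a positive combination $\theta$ of functions $\varphi(\eta\,\cdot)$ such that
$$\theta(1)\ne0,\qquad \theta(s)/s\to0\quad\text{as }s\downarrow0\text{ and as }s\to\infty.$$
Define
$$m_0(s)=-\theta(1)s+2\sum_{k=0}^NL^{2k}\theta(s/L^{2k}).$$
For $0\le j\le2N$, the ratio $m_0(L^j)/L^j$ tends to $(-1)^j\theta(1)$ as $L\to\infty$. Fix $L\ge2$ so large that the signs alternate.

Finally, $\varphi(\pm\eta s)/(a\eta)\to\pm s$ as $\eta\downarrow0$. We may therefore replace the linear term of $m_0$ by a positive multiple of some $\varphi(\eta\,\cdot)$ without changing these finitely many signs. ∎

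**Proof of Theorem 2.**

*Step I: breaking the curve of solutions.* With the coefficients from Lemma 4, set
$$\mu=\sum_i\lambda_i\nu_{\eta_i}-\frac{a_2\sum_i\lambda_i}{2a}(\delta_+-\delta_-).$$
By (7), $\ell\Lambda_\mu(s,\xi_0)=m(s)$. For small $\epsilon>0$, the measure $P_0+\epsilon\mu$ is positive because $p_\pm>0$. Let $P_\epsilon$ be its normalization. The weight of $\mathcal N_0$ in $P_\epsilon$ still exceeds $1-1/K$ when $\epsilon$ is small.

Choose linear coordinates on $\widehat{\mathcal E}$ and a number
$$M>\max_{1\le s\le L^{2N}}\|\widehat\Lambda_\mu(s,\xi_0)\|_\infty .$$
In a local chart at $\xi_0$, write $\xi=\xi_0+\epsilon J^{-1}z$. Lemma 3 and continuity of $\Lambda_\mu$ give
$$\epsilon^{-1}\ell\Lambda_{P_0+\epsilon\mu}=m(s)+o(1),\qquad
\epsilon^{-1}\widehat\Lambda_{P_0+\epsilon\mu}=z+\widehat\Lambda_\mu(s,\xi_0)+o(1)$$
as $\epsilon\downarrow0$, uniformly for $1\le s\le L^{2N}$ and $\|z\|_\infty\le M$.

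Fix a small $\epsilon$. Then $(\ell\Lambda_{P_\epsilon},\widehat\Lambda_{P_\epsilon})$ satisfies the Poincaré–Miranda conditions strictly on each of the disjoint boxes
$$\mathcal B_k=\{(s,z):L^{2k}\le s\le L^{2k+1},\ \|z\|_\infty\le M\},\qquad 0\le k<N.$$

The location $t$ is the zero of $g_{s,\xi}$. For small $\epsilon$, its first coordinate satisfies $3\tau/4\le-st_1\le5\tau/4$ on the boxes. Values of $s$ in different boxes differ by a factor of at least two. Hence different boxes give different locations.

*Step II: stability.* Under (A1), the integrand is jointly continuous on the compact set $(\bigcup_k\mathcal B_k)\times\overline{\mathbb R}{}^d$. Thus $\Lambda_P\to\Lambda_{P_\epsilon}$ uniformly on the boxes as $P\to P_\epsilon$ weakly on $\overline{\mathbb R}{}^d$. The strict sign conditions persist on an open neighborhood $\mathcal U$ of $P_\epsilon$. Every $P\in\mathcal U$ therefore has a solution in each box.

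In the HR case, we pass through the Huber scores $\Psi_c=(u_c,\Gamma(u_c))$ with $0<c\le\tau/4$. These are continuous and uniformly bounded, and they equal $\Psi$ for $|y|\ge\tau/4$. Let
$$T=\{x\in\mathbb R^d:|g_{s,\xi}(x)|\le\tau/4\text{ for some parameter in the boxes}\}.$$
This set is compact. By (6), it misses the support of $P_\epsilon$ if $\epsilon$ was chosen small enough. Hence $P(T)\to0$ as $P\to P_\epsilon$.

On the boxes, the integrals of $\Psi_c$ and $\Psi_{\tau/4}$ differ by $O\{P(T)\}$, uniformly in $c$. So one neighborhood $\mathcal U$ preserves the sign conditions for all $0<c\le\tau/4$.

For $P\in\mathcal U$ concentrated on $\mathbb R^d$, each box thus contains a zero for every such $c$. Let $c\downarrow0$ along a subsequence on which these zeros converge, with limiting location $t$, and on which the clipped vector at $x=t$ converges. Dominated convergence gives an HR solution in that box.

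*Step III: returning to $\mathbb R^d$.* In $P_\epsilon$, replace $\mathcal N_0$ by $\mathcal N\{0,\mathrm{diag}(\rho^2,1,\dots,1)\}$, and move each atom from $\infty e$ to $e/\rho$. For small $\rho>0$, the resulting distribution lies in $\mathcal U$.

Weak convergence on $\mathbb R^d$ implies weak convergence on $\overline{\mathbb R}{}^d$, so $\mathcal U$ contains an ordinary weak neighborhood of this distribution. Apply the linear map $\mathrm{diag}(\rho^{-1},1,\dots,1)$ and use affine equivariance. ∎

**Proof of Corollary 1.** Empirical distributions converge weakly almost surely, which proves (a).

The samples of size $n$ whose empirical distribution lies in $\mathcal U$ form an open set. By the same convergence, this set is nonempty for all large $n$. This proves (b), apart from properness.

In the HR case, condition the distribution of Step III on the complement of $T$. For small $\rho$, it remains in $\mathcal U$. Hence the samples that also avoid $T$ form a nonempty open set for all large $n$. Every location from the boxes belongs to $T$, so the solutions for these samples are proper. ∎

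### A.3 Proof for Section 3.3

We use two known facts about a distribution with a density. Its spatial median, the solution $t$ of $E\{(X-t)/|X-t|\}=0$, is unique (Milasevic and Ducharme, 1987). For a fixed center $t$, the second HR equation has a unique solution with $\det V=1$ (Tyler, 1987).

**Proof of Theorem 3.** By equivariance, assume that $P$ is symmetric about $0$ and that its Tyler shape matrix at $0$ is $I$. Take $A=V^{-1/2}$. The sample is almost surely in general position, so Theorem 1 gives existence for $n>2d$.

*Step I: almost surely, all solutions converge to $(0,I)$.* Work on the event that the empirical distributions converge weakly to $P$. Take solutions along any subsequence, and scale the affine maps $x\mapsto A_n(x-t_n)$ to have unit norm. A further subsequence converges to a nonzero affine map $g(x)=Bx+b$ with $B$ positive semidefinite.

Since $g(X)\ne0$ almost surely, the equations pass to the limit. Thus $U=g(X)/|g(X)|$ satisfies $EU=0$ and $dE(UU^T)=I$.

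If $b$ had a nonzero component orthogonal to the range of $B$, then $EU$ would be nonzero. So $U$ lies in the range of $B$, and the second equation makes $B$ invertible. Symmetry and the two cited facts give $b=0$ and $B\propto I$. Hence $(t_n,A_n)\to(0,I)$.

*Step II: a bound on close pairs.* We claim that
$$S_n:=\max_j\frac1n\sum_{i\ne j}\frac1{|x_i-x_j|}=O_P(1).$$
Given $x_j$, the variables $W_i=|x_i-x_j|^{-1}$ are i.i.d. The density is bounded and $d\ge2$, so $\Pr(W_i>z)\le Cz^{-2}$ and $EW_i\le C_0$, uniformly in $x_j$.

Fix $M\ge2$. The probability that some $W_i$ exceeds $Mn$ is at most $C/(M^2n)$. The second and fourth moments of $\min(W_i,Mn)$ are $O\{\log(Mn)\}$ and $O(M^2n^2)$. Markov's inequality for the fourth power of the centered truncated sum gives
$$\Pr\Big\{\sum_{i\ne j}W_i>(C_0+M)n\Big\}\le\frac{C'}{M^2n}+\frac{C'\log^2(Mn)}{M^4n^2}.$$
A union bound over $j$ proves the claim.

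*Step III: comparison of two solutions.* Let $(t,A)$ and $(t',A')$ be solutions, with vectors $u_i$ and $u_i'$. Put
$$H=A-A',\qquad \delta=\|H\|,\qquad h=A(t'-t).$$
Let $\tilde u_i=A(x_i-t')/|A(x_i-t')|$ if $x_i\ne t'$, and $\tilde u_i=u_i'$ otherwise. The latter case occurs for at most one index. By Step I, the $o(\cdot)$ terms below hold almost surely, uniformly over pairs of solutions.

For $x_i\ne t'$, write $e_i=(x_i-t')/|x_i-t'|$. Smoothness of $A\mapsto Ae/|Ae|$ near $I$ gives
$$\tilde u_i-u_i'=(I-e_ie_i^T)He_i+o(\delta).$$
The empirical law of the $e_i$ converges to the law of $e=X/|X|$. This law is symmetric and the leading term is odd. Since both solutions satisfy the location equation,
$$\frac1n\sum_i(u_i-\tilde u_i)=o(\delta). \tag{8}$$

The same expansion shows that the inner product of $H$ with $n^{-1}\sum_i\{\Gamma(\tilde u_i)-\Gamma(u_i')\}$ equals
$$2d\,E|(I-ee^T)He|^2+o(\delta^2).$$
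Because $P$ has a density, this quadratic form vanishes only at multiples of $I$. Also, $\det A=\det A'$ implies $\mathrm{tr}\,H=o(\delta)$. Using the shape equation for both solutions, we obtain a constant $c_1>0$ such that, for large $n$,
$$\Big\|\frac1n\sum_i\{\Gamma(u_i)-\Gamma(\tilde u_i)\}\Big\|\ge c_1\delta. \tag{9}$$

The vectors $u_i$ and $\tilde u_i$ are subgradients of the norm at two points whose difference is $h$. Hence $h^T(u_i-\tilde u_i)\ge0$ for every $i$. Fix a compact annulus about $0$ that excludes $0$ and has positive probability. For $x_i$ in this annulus,
$$h^T(u_i-\tilde u_i)=\frac{|h|^2-(h^Tx_i)^2/|x_i|^2}{|x_i|}+o(|h|^2).$$
The law of large numbers gives $n^{-1}\sum_ih^T(u_i-\tilde u_i)\ge c_2|h|^2$ for some $c_2>0$ and all large $n$. Together with (8), this yields $|h|=o(\delta)$.

Let $x_j$ be an observation nearest to $t$. For $i\ne j$, we have $|x_i-t|\ge|x_i-x_j|/2$. Thus, for large $n$,
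$$|u_i-\tilde u_i|\le\frac{2|h|}{|A(x_i-t)|}\le\frac{8|h|}{|x_i-x_j|}.$$
Equation (8) bounds the remaining term $i=j$ in terms of the others. Altogether,
$$\frac1n\sum_i|u_i-\tilde u_i|\le16|h|S_n+o(\delta)=(1+S_n)\,o(\delta).$$

Since $\Gamma$ is Lipschitz on the unit ball, (9) gives $c_1\delta\le(1+S_n)\,o(1)\,\delta$. By Step II, with probability tending to one this forces $\delta=0$ for every pair of solutions. Then $h=0$ as well, and the two solutions coincide. ∎
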